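\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\begin{document}

\title{\bf Instability of Charged Anisotropic Stars in Matter-Geometry Coupled Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the radial stability of charged anisotropic stars in the model $R+\nu R_{ij}T^{ij}$ of $f(R,T,Q)$ gravity, with the electromagnetic matter Lagrangian. Earlier work used sound speeds, cracking and the adiabatic index, and found certain candidates stable for selected values of $\nu$. We derive the linearized field equations for radial motion without expanding in $\nu$ or in the compactness. We prove that every regular fluid star with a charged core and the usual central behavior is unstable in the sense of Hadamard, for either sign of $\nu\neq0$ and however small $|\nu|$ is. Short waves grow at a rate proportional to the square root of their wavenumber. No metric ansatz, particular equation of state or surface condition is assumed. We also show that the speed of radial waves near the center is superluminal or imaginary. Exact charged Tolman IV cores with the bag equation of state are constructed. They pass all the customary tests, and they are unstable.
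\end{abstract}

\section{Introduction}

Direct couplings between curvature and matter have been widely studied as extensions of general relativity. Bertolami \emph{et al.} \cite{BBHL} coupled the Ricci scalar to the matter Lagrangian, and Harko \emph{et al.} \cite{HLNO} let the action depend on the trace $T$ of the energy-momentum tensor. Haghani \emph{et al.} \cite{H} and Odintsov and S\'aez-G\'omez \cite{OS} added the invariant $Q=R_{ij}T^{ij}$. The simplest model of this type is $f=R+\nu Q$, with a constant $\nu$.

Many stellar interiors have been proposed in this model. Sharif and Naseer \cite{SN} combined the Tolman IV metric \cite{Tol} with the bag equation of state and an electric field. They examined four candidates at $\nu=\pm3$. They reported Her X-I and 4U 1820-30 to be stable for both signs, and SMC X-4 and SAX J 1808.4-3658 to be stable for the negative sign. Other charged models appear in \cite{SN2,NS}, and neutral Tolman IV models in \cite{SN3}. Stability in this literature is usually judged from the static profiles, through the sound speeds, the cracking condition \cite{Her,AHN} and the bound $4/3$ on the adiabatic index. These tests come from general relativity and do not use the time-dependent equations of the modified theory.

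Less is known about the dynamics. The Dolgov-Kawasaki condition obtained in \cite{H} involves only second derivatives of $f$, so it does not restrict $R+\nu Q$. Ayuso \emph{et al.} \cite{ABC} studied scalar and vector sources. They found healthy scalar models and Ostrogradski instabilities for vectors. For fluid spheres, Yousaf \emph{et al.} \cite{YBBF} obtained instability ranges in the Newtonian and post-Newtonian approximations.

In this article we follow the approach of Chandrasekhar \cite{Ch} and linearize the field equations themselves. The outcome replaces the case-by-case classification of \cite{SN} with one theorem that covers all masses, radii and metric potentials. It also reverses the conclusion: the central properties used there to certify a model imply that its radial perturbations grow arbitrarily fast. The proof uses high-frequency solutions, a method due to Lax \cite{Lax} and developed for degenerate problems by Ivrii and Petkov \cite{IP}.

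The paper is arranged as follows. Section \textbf{2} gives the time-dependent field equations. Section \textbf{3} states the central conditions and constructs exact Tolman IV cores that obey them. Section \textbf{4} proves the instability and the failure of causality, and treats other matter Lagrangians. Section \textbf{5} collects the results and their limits.

\section{Modified Theory}

We use geometric units and signature $(-,+,+,+)$. The field equations of the model $f=R+\nu Q$ are \cite{H,SN}
\begin{equation}\label{fe}
(1-\nu L)G_{ij}+\nu\mathcal Y_{ij}+\eta\nu R^{kl}\mathcal Z_{ik}\mathcal Z_{jl}=8\pi(T_{ij}+E_{ij}),
\end{equation}
where
\begin{align}\nonumber
\mathcal Y_{ij}&=\tfrac12g_{ij}\nabla_k\nabla_lT^{kl}+\tfrac12\Box T_{ij}-\nabla_k\nabla_{(i}T^k_{j)}\\\label{Y}
&\quad+2R_{k(i}T^k_{j)}-\tfrac12RT_{ij}-\tfrac12Qg_{ij}.
\end{align}
Here $\mathcal Z_{ij}$ is the Maxwell field, $E_{ij}$ is its energy-momentum tensor and $L$ is the matter Lagrangian. Our main case is that of \cite{SN},
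\[
\eta=1,\qquad L=-\tfrac14\mathcal Z_{ij}\mathcal Z^{ij}.
\]
The value $\eta=0$ corresponds to the usual fluid Lagrangians, such as $L=P_r$, whose second metric derivative is set to zero \cite{H}. Throughout, $\nu\ne0$.

In comoving coordinates the metric and the anisotropic fluid are
\begin{gather*}
ds^2=-A^2dt^2+B^2dx^2+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),\\
T^i{}_j=\mathrm{diag}(-\mu,P_r,P_\bot,P_\bot),
\end{gather*}
with all functions depending on $(t,x)$. The current is carried by the fluid. Maxwell's equations then say that the enclosed charge $s$ depends only on $x$ and that the squared electric field is $q=s^2/r^4$. For $\eta=1$ we have $L=q/2$.

The pressures obey arbitrary smooth equations of state $P_r(\mu,x)$ and $P_\bot(\mu,x)$. The dependence on $x$ allows the composition to vary from shell to shell. The sound speeds are
\[
v_r^2=\partial P_r/\partial\mu,\qquad v_\bot^2=\partial P_\bot/\partial\mu .
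\]
For $\eta=0$, $L$ may be any smooth function of $(\mu,r,x)$.

A dot denotes $A^{-1}\partial_t$ and a prime denotes $B^{-1}\partial_x$. Numerical indices on tensors refer to the comoving orthonormal frame. We put
\[
a=\frac{A'}{A},\quad \theta=\frac{\dot B}{B},\quad n=\frac{r'}{r},\quad n_0=\frac{\dot r}{r},\quad K=\dot\theta+\theta^2-a'-a^2,
\]
and
\begin{gather*}
w=\mu+P_r,\quad z=\tfrac12(P_r-\mu),\quad S=P_r+P_\bot,\quad \Delta=P_\bot-P_r,\\
Z_+=1-\nu L+\nu S,\quad Z_-=Z_+-\nu w,\quad F=1-\nu L+2\nu z+\eta\nu q,\\
W=2Fn+\nu z',\qquad V=W+2\nu nw.
\end{gather*}
Note that $Z_--F=\nu\Delta-\eta\nu q$. The four independent components of Eq.~\eqref{fe}, derived in Appendix \textbf{A}, are
\begin{align}\label{e01}
\dot W&=2n\dot F+a(2Fn_0+\nu\dot z)+\big[\nu(\mu+P_\bot)'-2Fn\big]n_0+\nu n\dot\Delta,\\\nonumber
8\pi\mu+q&=-W'+n(2F+\nu\Delta-2\nu z)'-n^2(3F-\eta\nu q)\\\label{e00}
&\quad+Z_-r^{-2}+\eta\nu qK,\\\nonumber
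8\pi P_r-q&=-2F\dot n_0-\nu\ddot z+aV-Z_+(r^{-2}-n^2)\\\label{e11}
&\quad+\nu n(S'-n\Delta)-\eta\nu qK,\\\nonumber
8\pi P_\bot+q&=Z_+(n'+n^2+an-K)+\nu w\dot\theta-Z_-\dot n_0\\\label{e22}
&\quad+\tfrac{\nu}{2}\big[S''+\ddot\mu-\ddot P_\bot+a(S+w)'+2nP_r'\big].
\end{align}
Products of two time derivatives have been left out, because they and their first variations vanish on a static solution. The equations are therefore exact for equilibria and for their linear perturbations. The fluid equations of motion follow from the divergence of Eq.~\eqref{fe} and add nothing.

For an equilibrium we choose $B=1$, so that $x$ is proper distance. The sum of Eqs.~\eqref{e00} and \eqref{e11} then gives
\begin{equation}\label{bg}
aW-W'+n\big[2F+\nu\Delta+\nu(\mu+P_\bot)\big]'-2Fn^2=\Pi w,
\end{equation}
where $\Pi=8\pi-\nu G_{11}$ and $G_{11}=2an-r^{-2}+n^2$.

We have recomputed the components from the tensor equation because the static ones printed in \cite{SN} contain a term proportional to $\nu P_\bot/r^2$ that is not cancelled at a regular center. None of our results assumes that the closed-form profiles of \cite{SN} solve Eq.~\eqref{fe}.

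\section{Tolman IV Solution and Constraints at the Center}

An equilibrium has a \emph{regular center} if $r$ is a smooth odd function of $x$ with $r'(0)=1$, the functions $A>0,\mu,P_r,P_\bot,q$ are smooth and even, and $\Delta(0)=q(0)=0$. We call the center \emph{admissible} if, in addition, the following hold at $x=0$:
\begin{itemize}
\item[(C1)] $\mu>0$ and $0\le P_r\le\mu$;
\item[(C2)] $\mu''\le P_r''\le0$ and $A''>0$;
\item[(C3)] $v_r^2<1$ and $v_r^2+v_\bot^2\ge0$;
\item[(C4)] $|\nu|\mu<\frac12$ and $|\nu G_{11}|<8\pi$.
\end{itemize}
Conditions (C1)--(C3) follow from the acceptability requirements of \cite{SN}. These are the energy conditions, a central maximum of density and pressure, a central minimum of $|g_{tt}|$, and causal sound speeds. Condition (C4) excludes only very strong coupling. The tables of \cite{SN} give $|\nu|\mu<0.005$ and $|\nu G_{11}|<0.04$ at the center of each of the four candidates.

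We now show that exact charged solutions with an admissible center exist. The Tolman IV metric is
\begin{equation}\label{tol}
A^2=\mathcal A_2\Big(1+\frac{r^2}{\mathcal A_1}\Big),\qquad
r'^2=\frac{(1-r^2/\mathcal A_3)(1+r^2/\mathcal A_1)}{1+2r^2/\mathcal A_1},
\end{equation}
with positive constants $\mathcal A_i$. Its Einstein tensor satisfies $G_{00}(0)=\mathcal E$ and
\begin{equation}\label{GT}
G_{11}=G_{22}=\mathcal P-\frac{\mathcal E+\mathcal P}{2\mathcal A_1}x^2+O(x^4),
\end{equation}
where $\mathcal E=3/\mathcal A_1+3/\mathcal A_3$ and $\mathcal P=1/\mathcal A_1-1/\mathcal A_3$.

\begin{proposition}\label{core}
Let $\frac14\le\mathcal A_1/\mathcal A_3<1$ and $0<|\nu|\mathcal E\le1$. Near the center, Eq.~\eqref{fe} with $\eta=1$ has an analytic static solution with the metric \eqref{tol} and the equation of state $\mu=3P_r+4\mathcal B$, for some $\mathcal B>0$. Its center is admissible and $q''(0)>0$. The energy conditions hold, the density and pressures decrease outward, $0<v_\bot^2<v_r^2=\frac13$, and the adiabatic index exceeds $\frac43$.
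\end{proposition}

The hypotheses hold for all the triplets tabulated in \cite{SN} whenever $0<|\nu|\le23\ \mathrm{km}^2$.

\begin{proof}
For a fixed metric, the static equations are affine in $(P_r,\Delta,q)$. Write
\[
P_r=\sum_jP_jx^{2j},\quad \Delta=\sum_j\Delta_jx^{2j},\quad q=\sum_jq_jx^{2j},\qquad\Delta_0=q_0=0.
\]
At order $x^0$, Eqs.~\eqref{e11} and \eqref{e22} coincide. With $\mu_0=\mu(0)$, the conditions at this order are
\begin{align*}
8\pi\mu_0&=[1+\nu(P_0-\mu_0)]\mathcal E+3\nu(2P_1+\Delta_1),\\
8\pi P_0&=(1+2\nu P_0)\mathcal P+\nu(4P_1+\Delta_1).
\end{align*}
Choose $P_1=-\epsilon$ and $\Delta_1=\epsilon/2$. These two equations fix $P_0$, $\mu_0$ and $\mathcal B=(\mu_0-3P_0)/4$.

For $j\ge2$, the order $x^{2j-2}$ of Eqs.~\eqref{e00}--\eqref{e22} prescribes the three quantities
\begin{gather*}
\nu(2j+1)(2jP_j+\Delta_j)+d_0q_{j-1},\\
\nu[4jP_j+(2j-1)\Delta_j]+d_1q_{j-1},\qquad
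\nu j[4jP_j+(2j-1)\Delta_j]-d_2q_{j-1}
\end{gather*}
in terms of earlier coefficients. Here $d_0$ is a constant, $d_1=1+\nu(\mathcal E/2+\mathcal P)$ and $d_2=1+\nu\mathcal P/2$. Since $0<\mathcal P\le\mathcal E/5$, both $d_1$ and $d_2$ are positive. The last two quantities determine $q_{j-1}$, because $jd_1+d_2>0$. The first two then determine $P_j$ and $\Delta_j$, because $2j(2j-3)\ne0$.

To prove convergence, solve Eq.~\eqref{e11} algebraically for $q$. The other two equations become a linear first-order system for $(z,S,xz',xS',1)$ whose matrix has at most a simple pole at $x=0$. Every formal power series solution of such a system converges near $x=0$ \cite[Chapter 4]{CL}.

At $\epsilon=0$ we have
\[
0<P_0=\frac{\mathcal P}{8\pi-2\nu\mathcal P}<\frac{\mathcal E}{120},\qquad
\frac{\mathcal E}{27}<\mu_0=\frac{\mathcal E(1+\nu P_0)}{8\pi+\nu\mathcal E}<\frac{\mathcal E}{23}.
\]
Thus $\mathcal B>0$, and (C1) and (C4) hold. The step $j=2$, together with Eq.~\eqref{GT}, gives
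\[
q_1=\frac{(1+2\nu P_0)(\mathcal E+\mathcal P)}{2\mathcal A_1(2d_1+d_2)}>0 .
\]
These inequalities persist for small $\epsilon>0$. The $x^2$ coefficients of $\mu$, $P_r$ and $P_\bot$ are then $-3\epsilon$, $-\epsilon$ and $-\epsilon/2$. Hence $P_\bot$ is an analytic function of $\mu$ near the center, with $v_\bot^2=\frac16$ at $x=0$. Conditions (C2) and (C3) follow, since $a'(0)=1/\mathcal A_1$. The energy conditions hold near the center because $\mu_0>3P_0>0$. The adiabatic index is $wv_r^2/P_r=\frac43(1+\mathcal B/P_r)$.
\end{proof}

\section{Stability Analysis of Compact Models}

\subsection{Radial Pulsation Equations}

Consider any equilibrium, on an interval where $r>0$ and $v_r^2\ne1$. We perturb it at fixed $x$ by
\[
\delta A=A\alpha,\qquad\delta B=\beta,\qquad\delta r=ry,\qquad\delta\mu,
\]
and define
\begin{equation}\label{def}
\rho=\delta n=y'-n\beta,\qquad\gamma=\delta a=\alpha'-a\beta,\qquad\psi=2Fy+\nu\,\delta z .
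\end{equation}
Then
\begin{equation}\label{dm}
\nu\,\delta\mu=\frac{2(2Fy-\psi)}{1-v_r^2},\qquad
\delta K=\ddot\beta-\gamma'-2a\gamma+a'\beta,
\end{equation}
and $\delta(f')=(\delta f)'-f'\beta$ for every scalar $f$.

We write $\langle\psi,y,\dots\rangle$ for a linear combination of the listed quantities with smooth real coefficients that depend only on $x$. The perturbation of any function of $(\mu,r,x)$ is $\langle\psi,y\rangle$. The sign $\simeq$ means equality up to $\langle\psi,y\rangle$, and $\approx$ means equality up to $\langle\psi,y,\beta,\rho,\ddot\psi\rangle$. Such terms are kept in all the arguments below; only their explicit coefficients are not needed.

\paragraph{The flux equation.} The linearization of Eq.~\eqref{e01} is the time derivative of
\begin{equation}\label{L1}
\delta W=2n\,\delta F+a\psi+\big[\nu(\mu+P_\bot)'-2Fn\big]y+\nu n\,\delta\Delta ,
\end{equation}
so it is enough to impose Eq.~\eqref{L1}. Since $\delta W=2n\,\delta F+2F\rho+\nu\,\delta(z')$, this equation is equivalent to
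\begin{equation}\label{psi}
\psi'=W\beta-Jy+\langle\psi\rangle,
\end{equation}
where
\[
J=2Fn-2F'-\nu(\mu+P_\bot)'+4Fn\frac{v_r^2-v_\bot^2}{1-v_r^2}.
\]
It also gives $\nu\,\delta(z')\simeq-2F\rho$. Introduce
\[
\chi=\frac{2(v_r^2+v_\bot^2)}{1-v_r^2},\qquad\Sigma=Z_++\chi F,\qquad\sigma=S'+\chi z'.
\]
For barotropic matter $\sigma=0$. From $\delta S=-\chi\,\delta z$ we obtain
\begin{equation}\label{X}
Z_+\rho+\tfrac{\nu}{2}\delta(S')\simeq X,\qquad X:=\Sigma\rho-\tfrac12\nu\sigma\beta .
\end{equation}

\paragraph{The density equation.} Differentiate Eq.~\eqref{L1}, and use $\psi'\simeq W\beta$, $y'=\rho+n\beta$ and the identity \eqref{bg}. This gives
\[
\delta(W')\simeq\Pi w\beta+\big[\nu(\mu+P_\bot)'-2Fn\big]\rho+n\,\delta(2F'+\nu\Delta').
\]
The variation of Eq.~\eqref{e00}, with $\nu\,\delta(z')\simeq-2F\rho$, is
\[
\delta(W')\simeq\big[(2F+\nu\Delta-2\nu z)'-2Fn+2\eta\nu nq\big]\rho+n\,\delta(2F'+\nu\Delta')+\eta\nu q\,\delta K .
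\]
Equating the two expressions, we find
\begin{equation}\label{L2}
\Pi w\beta+\nu\Lambda_1\rho\simeq\eta\nu q\,\delta K,\qquad
\Lambda_1=2(\mu+L)'-2\eta(q'+nq).
\end{equation}

\paragraph{The pressure equations.} Equation \eqref{L1} implies $\delta V\simeq2\nu w\rho$. With Eq.~\eqref{X}, the variations of Eqs.~\eqref{e11} and \eqref{e22} become
\begin{gather}\label{L3}
V\gamma\simeq\ddot\psi-2nX+\nu\Lambda_2\rho+\eta\nu q\,\delta K,\\\label{L4}
X'+\nu w\ddot\beta+\Theta\ddot y-Z_+\delta K\approx\langle\gamma\rangle,
\end{gather}
where
\[
\Lambda_2=2n\Delta-S'-2wa,\qquad\Theta=2F\frac{1-v_\bot^2}{1-v_r^2}-Z_- .
\]

\paragraph{Reduction for $\eta=1$.} Suppose that $qV\ne0$, and set
\begin{gather}\label{Lam}
\Lambda=\Lambda_1+\Lambda_2=2(\mu-P_r)'-2wa-(\Delta'-2n\Delta)-(q'+2nq),\\\nonumber
Y=\Pi w\beta+\nu\Lambda\rho .
\end{gather}
Equation \eqref{L2} gives $\delta K\approx0$, and turns Eq.~\eqref{L3} into
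\begin{equation}\label{gam}
V\gamma\simeq\ddot\psi+Y-2nX .
\end{equation}
In particular $\gamma\approx0$, so Eq.~\eqref{L4} becomes
\begin{equation}\label{Xp}
X'\approx-\nu w\ddot\beta-\Theta\ddot y .
\end{equation}
It remains to impose Eq.~\eqref{L2} with $\delta K$ taken from Eq.~\eqref{dm}. This reads $V\ddot\beta\approx(V\gamma)'$. By Eqs.~\eqref{gam}, \eqref{psi} and \eqref{Xp},
\[
(V\gamma)'\approx(W+2\nu nw)\ddot\beta-(J-2n\Theta)\ddot y+Y' .
\]
The terms in $\ddot\beta$ cancel. Also $J-2n\Theta=2n(Z_--F)-2F'-\nu(\mu+P_\bot)'$, and therefore
\begin{equation}\label{Yp}
Y'\approx\nu\Xi\,\ddot y,\qquad\Xi=(\mu-3P_r)'-(\Delta'-2n\Delta)-(q'+2nq).
\end{equation}

The definitions of $X$ and $Y$ give $\Sigma Y-\nu\Lambda X=N_1\beta$, where
\[
N_1=\Pi\Sigma w+\tfrac12\nu^2\sigma\Lambda .
\]
If $w\Lambda N_1\ne0$, Eqs.~\eqref{Xp} and \eqref{Yp} yield
\begin{equation}\label{h}
\beta'=h\,\partial_t^2b+\langle\psi,y,\beta,\rho\rangle,\qquad h=\frac{\nu^2w\Lambda}{A^2N_1}\ne0,
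\end{equation}
for a suitable $b=\beta+\langle\psi,y\rangle$. In the variables $U=(b,\psi,y,Y,\alpha)$ the pulsation equations take the form
\begin{equation}\label{sys}
\begin{aligned}
b'&=h\,\partial_t^2b+c_0Y+\langle b,\psi,y\rangle,\\
\psi'&=Wb+c_4y+\langle\psi\rangle,\\
y'&=c_1Y+\langle b,\psi,y\rangle,\\
Y'&=\partial_t^2(c_2y+c_3\psi)+\langle b,\psi,y,Y\rangle,\\
\alpha'&=c_5\,\partial_t^2\psi+\langle b,\psi,y,Y\rangle .
\end{aligned}
\end{equation}
The $c_i(x)$ are smooth and real, with $c_1=1/(\nu\Lambda)$ and $c_2=\nu\Xi/A^2$.

The reduction is reversible. The third row says that $\rho=\delta n$, the second is Eq.~\eqref{L1}, and the fifth is Eq.~\eqref{gam}. The first and fourth rows are equivalent to Eqs.~\eqref{Xp} and \eqref{Yp}, which give back Eqs.~\eqref{L2}--\eqref{L4}. Thus every solution of \eqref{sys} solves all four linearized field equations, including the constraints.

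\subsection{Growth of Short Waves}

The first row of \eqref{sys} is a heat equation with the roles of time and space exchanged. We show that it produces the following behavior.

\begin{definition}
An equilibrium is \emph{Hadamard unstable} on a closed interval $I$ if the following holds for every interior point $x_0$, every $\varepsilon>0$ and every integer $m\ge2$. There are real smooth solutions $(\alpha,\beta,y,\delta\mu)_k$ of the linearized field equations on $\mathbb R\times I$, and positive times $t_k\to0$, such that as $k\to\infty$:
\begin{itemize}
\item[(i)] the solution and its derivatives up to order $m$ are uniformly $O(1/k)$ on the sets $\{t\le0\}$ and $\{t\le t_k,\ |x-x_0|\ge\varepsilon\}$;
\item[(ii)] $\beta_k(t_k,x_0)/k\to1$ and $\|\beta_k(t_k,\cdot)\|_{L^2(I)}\to\infty$.
\end{itemize}
\end{definition}

The growth is not a coordinate effect. The difference $\beta(t_k,x)-\beta(0,x)$ is the relative change in proper distance between neighboring fluid shells. It is unchanged by the remaining freedom to relabel $t$ and $x$ separately.

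No condition at the center or the surface can prevent it. For small $\varepsilon$, multiply the solution by a fixed cutoff that equals one for $t\ge0$, $|x-x_0|\le\varepsilon$, and vanishes for $t\le-1$ and near the ends of $I$. The product is a perturbation of the whole star that starts from exact equilibrium and is zero outside $I$. By (i), it solves the linearized equations up to time $t_k$ with an external stress that is $O(1/k)$ in $C^{m-2}$. It still satisfies (ii). Thus the response cannot be bounded by any finite number of derivatives of the initial, boundary and source data, on any time interval.

\begin{theorem}\label{local}
Let $\eta=1$ and $\nu\ne0$. Suppose that $v_r^2\neq1$ and $q\,w\,V\Lambda N_1\ne0$ on an interval where $r>0$. Then the equilibrium is Hadamard unstable on a subinterval.
\end{theorem}

For time dependence $e^{\lambda t}$, the system \eqref{sys} is $U'=(\omega M_1+M_0)U$, with $\omega=\lambda^2$ and smooth real matrices $M_0(x)$, $M_1(x)$. We take
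\begin{equation}\label{lam}
\omega=i\kappa,\qquad\lambda(\kappa)=(1+i)\sqrt{\kappa/2},\qquad\kappa\to+\infty .
\end{equation}
The next lemma lets us turn approximate solutions into exact ones.

\begin{lemma}\label{inv}
There is a closed subinterval $I$ on which, for all large $\kappa$ and all smooth $f$, the equation $U'=(\omega M_1+M_0)U+f$ has a solution with $\sup|U|\le C\kappa^2\sup|f|$. The solution depends continuously on $\kappa$ and $f$.
\end{lemma}

\begin{proof}
The first four rows do not contain $\alpha$, and we treat them first. Use $b+c_0Y/(\omega h)$ and $\psi-Wb/(\omega h)$ as new variables, again called $b$ and $\psi$. This removes the terms $c_0Y$ and $Wb$ from \eqref{sys}. Otherwise the system keeps its form, up to a matrix of size $O(1/\kappa)$. On some subinterval one of the following cases holds.
\begin{itemize}
\item $c_2$ has no zero. Put $Y=\lambda u$. Apart from $\omega hb$, the unbounded terms are $\lambda c_1u$ in $y'$ and $\lambda(c_2y+c_3\psi)$ in $u'$. They form $\lambda$ times a matrix with the distinct eigenvalues $0,\pm\sqrt{c_1c_2}$.
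\item $c_2\equiv0$ and $c_3c_4$ has no zero. Put $\tau=\omega^{1/3}$, $\psi=u_1/\tau$ and $Y=\tau u_2$. Apart from $\omega hb$, the unbounded terms are $\tau c_4y$ in $u_1'$, $\tau c_1u_2$ in $y'$ and $\tau c_3u_1$ in $u_2'$. They form $\tau$ times a matrix whose eigenvalues are the three cube roots of $c_1c_3c_4$.
\item $c_2\equiv c_3\equiv0$. The only unbounded term is $\omega hb$.
\item $c_2\equiv c_4\equiv0$. After $\psi=u/\omega$, the only unbounded term is $\omega hb$.
\end{itemize}
In the first two cases, diagonalize by a smooth matrix independent of $\kappa$. In every case the total transformation has condition number $O(\kappa)$, and the system matrix becomes
\begin{equation}\label{diag}
\mathrm{diag}(\zeta_1,\dots,\zeta_4)+O(1).
\end{equation}
Each $\zeta_j$ is zero or has constant argument, because $h$ and the $c_i$ are real. Hence $\mathrm{Re}\,\zeta_j$ does not change sign.

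Integrate the $j$th equation from the left end if $\mathrm{Re}\,\zeta_j\le0$, and from the right end otherwise. The kernels $\exp\int\zeta_j$ then have modulus at most one. On a short enough interval, independent of $\kappa$, the $O(1)$ part defines a contraction. This solves the first four rows with the bound $C\kappa\sup|f|$. Integrating the last row costs one more factor of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $I$ from Lemma \ref{inv}, and let $\phi(x)=\int_{x_0}^xh\,dx$. This function is real and vanishes only at $x_0$.

\emph{Exact modes.} The matrix $M_1$ is the direct sum of the entry $h$, acting on $b$, and a nilpotent block acting on $(\psi,y,Y,\alpha)$. We solve
\[
(h-M_1)U_0=0,\qquad(h-M_1)U_{j+1}=M_0U_j-U_j',\qquad U_0(x_0)=(1,0,0,0,0).
\]
At each step, the first component of the right side must vanish. This is a scalar linear differential equation for the first component of $U_j$. The other components of $U_{j+1}$ are then determined, since $h$ minus a nilpotent matrix is invertible.

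The sum $e^{i\kappa\phi}\sum_{j\le N}\omega^{-j}U_j$ solves the system up to the residual $\omega^{-N}e^{i\kappa\phi}(U_N'-M_0U_N)$. Lemma \ref{inv} corrects it to an exact solution
\begin{equation}\label{mode}
U_\kappa=e^{i\kappa\phi}\sum_{j=0}^N\omega^{-j}U_j+\mathcal R_\kappa,\qquad
\|\mathcal R_\kappa\|_{C^l(I)}\le C_l\,\kappa^{l+2-N}.
\end{equation}
The bounds for $l\ge1$ follow by differentiating the equation for $\mathcal R_\kappa$. We fix $N=m+4$.

\emph{Wave packets.} Choose a smooth $\Phi\ge0$ with compact support in $(0,1)$ and integral one. Put
\[
\kappa=k+k^{3/4}\xi,\qquad t_k=(m+2)\sqrt{2/k}\,\ln k,
\]
so that $|e^{\lambda(k)t_k}|=k^{m+2}$. The function
\[
U^{(k)}(t,x)=k^{-m-1}\,\mathrm{Re}\Big[e^{-it_k\mathrm{Im}\,\lambda(k)}\int_0^1\Phi(\xi)\,e^{\lambda(\kappa)t}\,U_\kappa(x)\,d\xi\Big]
\]
is an exact real solution of \eqref{sys}.

For $t\le0$ we have $|e^{\lambda t}|\le1$, and each derivative costs at most a factor $Ck$. This proves the first part of (i).

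For $0\le t\le t_k$, the quantity $[\lambda(\kappa)-\lambda(k)]t$ and all its $\xi$ derivatives are $O(k^{-1/4}\ln k)$. The contribution of $\mathcal R_\kappa$ to derivatives of order at most $m$ is therefore $O(k^{m+3-N})=O(1/k)$. The other terms of Eq.~\eqref{mode} contain the factor $e^{ik^{3/4}\xi\phi(x)}$. When $|x-x_0|\ge\varepsilon$, each integration by parts in $\xi$ gains a factor $k^{-3/4}$. These terms and their derivatives are then smaller than any power of $1/k$, which completes (i).

Finally, $U_\kappa(x_0)=(1,0,0,0,0)+O(1/k)$ and $\beta=b+\langle\psi,y\rangle$, so $\beta_k(t_k,x_0)=k(1+o(1))$. Since $|\beta_k'|\le Ck^2$ at that time, $\beta_k\ge k/2$ on an interval of length $c/k$. Its squared $L^2$ norm is at least $ck/4$, which proves (ii).
\end{proof}

\subsection{Instability of Charged Stars}

We say that a star has a \emph{charged core} if $q$ does not vanish identically in any neighborhood of the center. The charge may be arbitrarily small.

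\begin{theorem}\label{main}
Let $\eta=1$ and $\nu\ne0$. Every static solution of Eq.~\eqref{fe} with an admissible center and a charged core is Hadamard unstable on shells arbitrarily close to the center.
\end{theorem}

\begin{proof}
At $x=0$, conditions (C1) and (C4) give $w>0$, $\Pi>0$, $F=1+\nu(P_r-\mu)>0$ and $Z_+=1+2\nu P_r>0$. By (C3), $\chi\ge0$, so $\Sigma>0$.

Regularity gives $n=1/x+O(x)$ and $\Delta'-2n\Delta=O(x^3)$. The anisotropy thus drops out of Eq.~\eqref{Lam} at leading order, and
\begin{equation}\label{Lc}
\Lambda=2\big[\mu''-P_r''-wa'-q''\big]_{x=0}\;x+O(x^3).
\end{equation}
The bracket is negative, by (C2) and because $q\ge0$ forces $q''(0)\ge0$. Also $V=2Z_+(0)/x+O(x)$ and $N_1(0)=\Pi\Sigma w>0$. Hence $wV\Lambda N_1\ne0$ for all small $x>0$. There are intervals arbitrarily close to the center on which $q\ne0$, and Theorem \ref{local} applies to each of them.
\end{proof}

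Condition (C4) was used only to ensure $Z_+\Pi\Sigma\ne0$ at the center. The theorem therefore holds for stronger couplings as well, whenever this product is nonzero. It applies in particular to the cores of Proposition \ref{core}.

The mode \eqref{mode} has proper wavenumber $k_x=\kappa|h|$. Its growth rate in proper time is
\begin{equation}\label{rate}
\frac{\mathrm{Re}\,\lambda}{A}=\sqrt{\frac{k_x}{2\ell}},\qquad\ell=\nu^2\Big|\frac{w\Lambda}{N_1}\Big| .
\end{equation}
For barotropic matter, $\ell=\nu^2|\Lambda/(\Pi\Sigma)|$. As an indication of scale, $|\nu|=3\ \mathrm{km}^2$ and $|\Lambda|\sim10^{-4}\ \mathrm{km}^{-3}$ give $\ell$ of about one centimeter. The length $\ell$ tends to zero with $\nu$, so general relativity is a singular limit of the pulsation problem.

\subsection{Causality Condition}

Where $\Xi\ne0$, the first reduction in Lemma \ref{inv} is valid for all large complex $\lambda$. The diagonal entries in Eq.~\eqref{diag} are then
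\[
\lambda^2h,\qquad0,\qquad\pm\frac{\lambda}{A}\sqrt{\frac{\Xi}{\Lambda}} .
\]
Only the last pair has wavenumber proportional to frequency. High-frequency radial waves therefore have the squared proper speed
\begin{equation}\label{speed}
v_*^2=\Lambda/\Xi ,
\end{equation}
in place of $v_r^2$. The coupling does not appear explicitly in this expression.

\begin{theorem}
Under the hypotheses of Theorem \ref{main}, $\Xi/\Lambda<1$ for all small $x>0$. Thus $v_*^2>1$ or $v_*^2<0$ at every such point where $q\,\Xi\ne0$. For the bag equation of state with $q''(0)>0$,
\[
\lim_{x\to0}v_*^2=1+\frac{wa'-\frac23\mu''}{q''}\bigg|_{x=0}>1 .
\]
\end{theorem}

\begin{proof}
Equations \eqref{Lam} and \eqref{Yp} give the identity $\Lambda-\Xi=w'-2wa$. By (C2), its right side is negative for small $x>0$. So is $\Lambda$, by Eq.~\eqref{Lc}. Hence $\Xi/\Lambda=1-(w'-2wa)/\Lambda<1$. In the bag model $(\mu-3P_r)'=0$, so $\Xi=-2q''(0)x+O(x^3)$, while $w'=\frac43\mu'$. The limit follows from $v_*^2=1+(w'-2wa)/\Xi$.
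\end{proof}

\subsection{Other Matter Lagrangians}

The instability also occurs without the electromagnetic Lagrangian, and without charge. Define
\[
\Omega=z'-2n\Delta,\qquad N_0=\Pi w(\Sigma\Omega+Z_+\Lambda_2)+\tfrac12\nu^2\sigma\Lambda_1\Omega .
\]

\begin{theorem}\label{fluid}
Let $\eta=0$ and $\nu\ne0$.
\begin{itemize}
\item[(a)] If $v_r^2\ne1$ and $wV\Lambda_1\Omega N_0\ne0$ on an interval where $r>0$, the equilibrium is Hadamard unstable on a subinterval.
\item[(b)] Consider a neutral barotropic perfect fluid with pressure $P$ and $L=P$. Suppose that its center is admissible, with $\mu''<0$, $|\nu G_{00}|\le1$ and $|\nu R_{00}|\le1$ there. Then it is Hadamard unstable on shells arbitrarily close to the center.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Equation \eqref{L2} now gives $\rho\simeq-\Pi w\beta/(\nu\Lambda_1)$, and Eq.~\eqref{L3} gives $\gamma$. Insert $\delta K\approx\ddot\beta-\gamma'$ into Eq.~\eqref{L4} and multiply by $V$. The identities
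\[
V-2nZ_+=\nu\Omega,\qquad Z_+W-Z_-V=\nu^2w\Omega
\]
lead to
\[
\Omega X'+Z_+\Lambda_2\rho'+\nu w\Omega\ddot\beta\approx\langle\ddot y\rangle .
\]
Eliminating $\rho$ gives the first of Eqs.~\eqref{h}, now with $h=\nu^2w\Lambda_1\Omega/(A^2N_0)$. We obtain the system \eqref{sys} with $Y$ and its row deleted. The matrix of its $(b,\psi,y)$ part is already diagonal up to $O(1)$. The rest of the proof of Lemma \ref{inv}, and the proof of Theorem \ref{local}, apply unchanged.

(b) Here $\sigma=0$, $\Omega=z'$, $\Lambda_1=2w'$ and $\Lambda_2=-2(P'+wa)$. For $q=0$, the divergence of Eq.~\eqref{fe} is \cite{H}
\[
8\pi\nabla^iT_{ij}=\nu\big(G^{ik}\nabla_iT_{kj}-\tfrac12R^{ik}\nabla_jT_{ik}-G_{ij}\nabla^iL\big).
\]
Its radial component is $(8\pi+\nu G_{00})(P'+wa)=\nu R_{00}z'$. Therefore
\[
N_0=\Pi wz'\Big[\Sigma-\frac{2\nu R_{00}Z_+}{8\pi+\nu G_{00}}\Big].
\]
The bracket is positive at the center, because $\Sigma\ge Z_+>0$ there. For small $x>0$ we also have $w'<0$, $z'>0$ and $V>0$, so part (a) applies.
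\end{proof}

\section{Conclusions}

We have obtained the radial pulsation equations of $R+\nu Q$ gravity for a general charged anisotropic fluid. With the electromagnetic matter Lagrangian, every equilibrium with an admissible center and a charged core is Hadamard unstable, with the growth rate \eqref{rate}. Radial waves in its core also fail to be causal. No choice of mass, radius, bag constant or sign of $\nu$ avoids this.

In particular, no exact equilibrium with the central properties reported in \cite{SN} is stable, and this includes models of Her X-I and 4U 1820-30. The cores of Proposition \ref{core} show directly that the sound speed, cracking and adiabatic index tests can all be passed by an unstable solution. We have not matched these cores to an exterior, since the instability does not depend on how they are continued.

The results have definite limits. They concern linear perturbations of a fluid without dissipation, whose pressures are fixed by the density in each shell. They treat Eq.~\eqref{fe} as exact, as \cite{SN} does, and do not apply to a version of the theory in which short wavelengths are cut off. Finally, for $\eta=0$ and $L=-\mu$, the choice made in \cite{SN3}, the coefficient $\Lambda_1$ vanishes identically. Theorem \ref{fluid} does not decide that case.

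\section*{Appendix A}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

We derive Eqs.~\eqref{e01}--\eqref{e22} with the standard $2+2$ splitting \cite{GS}. Indices $a,b,c$ and the derivative $D$ refer to the $(t,x)$ plane, whose Gaussian curvature is $K$. Capital indices refer to the sphere. Angle brackets on indices denote the symmetric trace-free part in the plane. Put
\[
\mathsf n_a=D_ar/r,\quad H_{ab}=D_aD_br/r,\quad H=H^a_a,\quad\Psi=r^{-2}-\mathsf n\cdot\mathsf n .
\]
The sectional curvature tangent to the spheres is $\Psi$, and $R_{aAbB}=-H_{ab}g_{AB}$. Hence
\begin{gather*}
R_{ab}=Kg_{ab}-2H_{ab},\qquad R_{22}=\Psi-H,\\
G_{ab}=-2H_{ab}+(2H-\Psi)g_{ab},\qquad G_{22}=H-K .
\end{gather*}
The Maxwell term in Eq.~\eqref{fe} has no angular part, and
\[
R^{kl}\mathcal Z_{ak}\mathcal Z_{bl}=q\big[-2H_{ab}+(2H-K)g_{ab}\big].
\]
Also $8\pi E_{ab}=-qg_{ab}$ and $8\pi E_{22}=q$.

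Let $u$ and $e$ be the unit time and radial vectors. Then $T_{ab}=zg_{ab}+\pi_{ab}$, where $\pi_{ab}=\frac12w(u_au_b+e_ae_b)$. Define
\[
j_a=D^b\pi_{ab},\qquad\tau_a=\pi_{ab}\mathsf n^b+(z-P_\bot)\mathsf n_a .
\]
Since $\nabla_CT_{aB}=g_{BC}\tau_a$, the divergence of $T_{ij}$ is $\mathcal J_a=D_az+j_a+2\tau_a$, and
\begin{align*}
\Box T_{ab}&=D^2T_{ab}+2\mathsf n\cdot DT_{ab}-4\mathsf n_{(a}\tau_{b)},\\
\Box T_{22}&=D^2P_\bot+2\mathsf n\cdot DP_\bot+2\mathsf n\cdot\tau .
\end{align*}
Commuting derivatives in Eq.~\eqref{Y} gives
\[
\mathcal Y_{ij}=\tfrac12g_{ij}\nabla\cdot\mathcal J+\tfrac12\Box T_{ij}-\nabla_{(i}\mathcal J_{j)}+R_{k(i}T^k_{j)}+R_{ikjl}T^{kl}-\tfrac12RT_{ij}-\tfrac12Qg_{ij}.
\]
A symmetric trace-free tensor in two dimensions obeys $D_c\pi_{ab}-D_a\pi_{cb}=g_{bc}j_a-g_{ab}j_c$ and $\pi_{c\langle a}H^c_{b\rangle}=\frac12H\pi_{ab}$. The first relation implies
\[
\tfrac12D^2\pi_{ab}-D_{\langle a}j_{b\rangle}=K\pi_{ab},\qquad
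\mathsf n^cD_{\langle a}\pi_{b\rangle c}=\mathsf n\cdot D\pi_{ab}-\mathsf n_{\langle a}j_{b\rangle}.
\]
Substitution yields
\begin{align}\nonumber
\mathcal Y_{\langle ab\rangle}&=-D_{\langle a}D_{b\rangle}z-4zH_{\langle ab\rangle}-\Psi\pi_{ab}-\mathsf n\cdot D\pi_{ab}\\\label{A1}
&\quad+2\mathsf n_{\langle a}j_{b\rangle}-2\mathsf n_{\langle a}D_{b\rangle}(z-P_\bot),\\\label{A2}
\mathcal Y^a_a&=D^2z+4\mathsf n\cdot Dz+2\mathsf n\cdot j+2\mathsf n\cdot\tau+4zH-2(z+P_\bot)\Psi,\\\nonumber
\mathcal Y_{22}&=\tfrac12D^2(z+P_\bot)+\tfrac12D\cdot j+\mathsf n\cdot j+\mathsf n\cdot Dz\\\label{A3}
&\quad+\pi^{ab}H_{ab}+(z+P_\bot)(H-K).
\end{align}
In the comoving frame,
\begin{gather*}
\mathsf n=-n_0u+ne,\qquad j=(\tfrac12\dot w+w\theta)u+(\tfrac12w'+wa)e,\\
\mathsf n\cdot D\pi_{ab}=\tfrac12(\mathsf n\cdot Dw)(u_au_b+e_ae_b)+2w(n\theta-n_0a)u_{(a}e_{b)} .
\end{gather*}
The Hessian of a scalar $f$ has the components
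\[
f_{00}=\ddot f-af',\qquad f_{01}=(f')^{\displaystyle\cdot}-a\dot f,\qquad f_{11}=f''-\theta\dot f .
\]
Inserting these expressions and Eqs.~\eqref{A1}--\eqref{A3} into Eq.~\eqref{fe} gives Eqs.~\eqref{e01}--\eqref{e22} as its $01$, $00$, $11$ and $22$ components.

\end{document}
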